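\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\U}{\mathrm U}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\irr}{\mathrm{irr}}
\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
\newcommand{\fO}{\mathfrak O}\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fY}{\mathfrak Y}\newcommand{\fZ}{\mathfrak Z}\newcommand{\fU}{\mathfrak U}
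\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}\newcommand{\gb}{\bar g}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Connectivity for $\SO^*(2n)$]{Higgs bundles and the exact connectivity of the space of irreducible flat $\SO^*(2n)$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradlow, Garc\'ia-Prada and Gothen proved that the moduli space of $\SO^*(2n)$-Higgs bundles on a closed surface is connected when the Toledo invariant is zero or maximal. For all $n\ge4$, every genus $g\ge2$ and every Toledo invariant, we find the exact degree of the first non-trivial homotopy group of the space of irreducible flat $\SO^*(2n)$-connections. Below this degree we obtain the homotopy groups of the moduli space of irreducible representations. The degree is piecewise linear in the Toledo invariant, and near the Milnor--Wood bound it depends on the parity of $n$.
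\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$. Non-abelian Hodge theory identifies the moduli space of reductive representations of $\pi_1(X)$ in $\SO^*(2n)$ with a moduli space of Higgs bundles. It is a disjoint union of subspaces $\cM_d$, labelled by the Toledo invariant $d\in\Z$. The Milnor--Wood inequality says that $\cM_d$ is empty unless
\[
k:=2\lfloor n/2\rfloor(g-1)-|d|\ge0 .
\]
The main theorem of Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} is that $\cM_d$ is connected if $d=0$ or $k=0$. Non-emptiness for the other values follows from work of Hitchin and Schaposnik \cite{HS}. See \cite{Bra} for a survey of component counts.

Connectedness is the first case of a more general question: up to which degree is the topology of the moduli space that of the classifying space of the gauge group? Equivalently, how highly connected is the space of flat connections? For $\U(n)$ the question goes back to Atiyah and Bott \cite{AB}. Daskalopoulos and Uhlenbeck \cite{DU} treated irreducible connections, and Ramras \cite{Ra} found the exact connectivity of the space of all central Yang--Mills connections. For non-compact groups the closest work known to us is \cite{BGG08}, which computes low homotopy groups for $\GL(n,\C)$ and $\U(p,q)$ under coprimality hypotheses.

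Let $\cF_d$ be the space of flat connections on the principal $\SO^*(2n)$-bundle of degree $d$ whose holonomy is irreducible on $\C^{2n}$. Put
\begin{equation}\label{eq:c}
c=\begin{cases}
k&\text{if $k\le 2g-2$ and $n$ is even},\\
4k-1&\text{if $k\le 2g-2$ and $n$ is odd},\\
(4n-6)(g-1)-4|d|&\text{if $k>2g-2$}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge4$, $g\ge2$ and $k\ge0$. Then $\cF_d$ is $(c-1)$-connected and is not $c$-connected.
\end{theorem}

For $k=0$ this says that $\cF_d$ is empty if $n$ is odd, in agreement with the rigidity theorem of \cite{BGG}, and non-empty but disconnected if $n$ is even. Let $\cM_d^\irr\subset\cM_d$ be the irreducible locus, and let $\cG$ be the gauge group of a Hermitian bundle of rank $n$ and degree $d$.

\begin{corollary}\label{cor:main}
Let $n\ge4$ and $k>0$. Then $\cM_d^\irr$ is connected and dense in $\cM_d$, and $\pi_i(\cM_d^\irr)\cong\pi_{i-1}(\cG/\{\pm1\})$ for $1\le i<c$. If also $i\le 2n-2$, then
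\[
\pi_i(\cM_d^\irr)\cong\begin{cases}
\Z^{2g}&\text{if $i$ is odd},\\
\Z^2\oplus\Z/2&\text{if $i=2$ and $n,d$ are both even},\\
\Z^2&\text{otherwise.}
\end{cases}
\]
\end{corollary}

In particular all the non-maximal $\cM_d$ are connected. We do not treat $n\le3$, where low rank isomorphisms lead to other groups \cite[\S7]{BGG}. Nor do we determine the exact connectivity when reducible connections are included.

The paper is organized as follows. Section~\ref{sec:pre} recalls the description of a Higgs bundle as a triple $(V,\beta,\gamma)$ and collects the topological tools. The proof compares irreducible triples with pairs $(V,\gamma)$ whose kernel is negative. In Section~\ref{sec:pairs} we study these pairs and find the number $c$. In Section~\ref{sec:unstable} we remove the unstable triples. We do this with Braden's hyperbolic localization \cite{Br}, which requires no bound on the dimension of the unstable locus. In Section~\ref{sec:red} we remove the reducible semistable triples. Section~\ref{sec:pi1} deals with the fundamental group, and Section~\ref{sec:rep} completes the proofs.

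\section{$\SO^*(2n)$-Higgs bundles}\label{sec:pre}

We write $\gb=g-1$ and $K$ for the canonical bundle, and we often omit $\otimes$. By the duality $(V,\beta,\gamma)\mapsto(V^*,\gamma,\beta)$ we may assume $d\ge0$. We also assume $n\ge4$, so that $c\le(4n-6)\gb$, with equality only for $d=0$. Other ranks and degrees will occur in auxiliary constructions.

\subsection{Stability and deformations}
An \textbf{$\SO^*(2n)$-Higgs bundle} of degree $d$ consists of a bundle $V$ of rank $n$ and degree $d$, with $\beta\in H^0(\Lambda^2V\otimes K)$ and $\gamma\in H^0(\Lambda^2V^*\otimes K)$. It defines an orthogonal Higgs bundle $E=V\oplus V^*$ with Higgs field $\beta+\gamma$. It is semistable or polystable exactly when $E$ is so as a Higgs vector bundle \cite[\S3]{BGG}. We call it \textbf{irreducible} if $E$ is stable.

A \textbf{graded Higgs bundle} is a Higgs bundle $\cE=\cE^+\oplus\cE^-$ whose Higgs field exchanges the even part $\cE^+$ and the odd part $\cE^-$. A \textbf{subobject} is a graded invariant subbundle. The semistable graded Higgs bundles of degree zero form an abelian category of finite length. Tensor products of semistable Higgs bundles are semistable \cite{Si}. Our main examples are $E$, with $E^+=V$, and the adjoint bundle $\fg\subset\End E$, with $\fg^+=\End V$ and $\fg^-=\Lambda^2V\oplus\Lambda^2V^*$.

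Let $\HH^i(\cE)$, of dimension $h^i(\cE)$, be the hypercohomology of $\cE^+\to\cE^-K$. Minus its Euler characteristic is
\[
v(\cE)=\gb\rk\cE-\deg\cE^++\deg\cE^- .
\]
By Serre duality, $\HH^2(\cE)$ is dual to the space of odd sections of $\cE^*$ killed by the Higgs field. Deformations of $(V,\beta,\gamma)$ are governed by $\HH^*(\fg)$. The stack of all triples is locally a zero locus of expected dimension $\Delta_n=n(2n-1)\gb$. It is smooth of this dimension where $\HH^2(\fg)=0$, and in particular along the irreducible locus $\fM^\irr$.

The next estimate is the argument used for Morse indices in \cite{BGG08}.

\begin{lemma}\label{lem:euler}
Let $N$ and $N'$ be the kernels of a bundle map $\cE^+\to\cE^-K$ and of its transpose $(\cE^-)^*\to(\cE^+)^*K$. If both have degree $\le0$, then $v(\cE)\ge\gb(\rk N+\rk N')$.

If $\cE$ is a semistable graded Higgs bundle of degree zero with $t^+$ even and $t^-$ odd trivial Jordan--H\"older factors, then $v(\cE)\ge\gb(t^++t^-)$ and $h^2(\cE)\le t^-$.
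\end{lemma}

\begin{proof}
The cokernel modulo torsion is $N'^*K$, so $v(\cE)\ge\chi(N'^*K)-\chi(N)$. Riemann--Roch gives the first claim. For the second, apply the first claim and Serre duality to each Jordan--H\"older factor.
\end{proof}

\subsection{Isotropic subobjects}\label{sec:iso}
Let $F=A\oplus B\subset V\oplus V^*$ be an isotropic subobject. We always write
\[
p=\rk A,\quad q=\rk B,\quad r=p+q,\quad s=p-q,\quad e=\deg F,\quad n_0=n-r.
\]
Then $E_0=F^\perp/F$ is an $\SO^*(2n_0)$-Higgs bundle of degree $d_0=d-\deg A+\deg B$. The \textbf{split object} is $z=F\oplus E_0\oplus F^*$, where $F^*$ is graded as $E/F^\perp$. Its adjoint bundle is $\bigoplus_{i=-2}^2\fg_i$, with $\fg_{-1}=\Hom(F,E_0)$, $\fg_{-2}=\Lambda^2F^*\subset\Hom(F,F^*)$ and $\fg_i=\fg_{-i}^*$. The odd part of $\fg_{-2}$ is $\Lambda^2A^*\oplus\Lambda^2B^*$. The numbers $v_i=v(\fg_{-i})$ are
\begin{equation}\label{eq:v}
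v_1=2rn_0\gb-2sd_0,\qquad v_2=\tbinom r2\gb+e-s(d-d_0).
\end{equation}
The degree $d_0$ cancels in the combination
\begin{equation}\label{eq:key}
v_1+2v_2=r(2n-r-1)\gb-2sd+2e .
\end{equation}

The pairs $F\subset E$ with a given split object are described by extension theory. One chooses a class in $\HH^1(\fg_1)$ whose cup square in $\HH^2(\fg_2)$ vanishes, and then a point of an affine space over $\HH^1(\fg_2)$. One divides by a unipotent group with Lie algebra $\HH^0(\fg_1\oplus\fg_2)$. Extensions in the opposite direction, with subobject $F^*$, are described in the same way by $\fg_{-1}$ and $\fg_{-2}$.

\subsection{Topological tools}
All our stacks are increasing unions of open quotient stacks, and their homotopy types are defined by the Borel construction. The stack $\fB=\fB_{n,d}$ of vector bundles has the homotopy type of $B\cG$ \cite{AB}. A map is \textbf{$a$-connected} if its homotopy fibres are $(a-1)$-connected. Relative cohomology of a map is defined by its mapping cylinder. The letter $\cL$ denotes a local system on $\fB$ of finite-dimensional vector spaces over a finite field, or a pull-back of one.

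An \textbf{affine fibration} is a torsor under a vector bundle stack; it is a weak equivalence. We use four further facts. The first three pass from varieties to stacks by finite-dimensional approximation of the Borel construction.

\begin{itemize}
\item[(T1)] If $\fZ$ is closed of codimension $a$ in a smooth stack $\fY$, then $\fY\setminus\fZ\to\fY$ is $(2a-1)$-connected, and $H^{2a}(\fY,\fY\setminus\fZ;\FF_2)\ne0$.

\item[(T2)] Let $f\colon\fY\to\fY'$ be a map between smooth stacks. Let $\fY'$ have smooth strata $\fY'_0,\fY'_1,\dots$ of codimensions $a_i$, with every initial union open, and let $f$ be transverse to them. If each $f^{-1}(\fY_i')\to\fY'_i$ is $(a-2a_i)$-connected, then $f$ is $a$-connected. Indeed, adding a stratum attaches its normal disc bundle, which raises the dimension of relative cells by $2a_i$.

\item[(T3)] (Hamm \cite{Ha}, Hamm--L\^e \cite{HL}.) Suppose that $\fY$ is locally defined by $t$ equations in a smooth stack of dimension $\Delta+t$. If $\fZ\subset\fY$ is closed, then $H^i(\fY,\fY\setminus\fZ;\cL)=0$ for $i<\Delta-\dim\fZ$.

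\item[(T4)] (Braden \cite{Br}; see Richarz \cite{Ri} for finite coefficients and non-normal spaces.) Let $\C^*$ act linearly on a quasi-projective scheme $R$. Let $R^0$ be the fixed locus and $R^\pm$ the attractor and repeller, with maps $\iota_\pm\colon R^\pm\to R$ and $\pi_\pm\colon R^\pm\to R^0$. For an equivariant finite local system $\cL$, the derived functors satisfy $\pi_{+*}\iota_+^!\cL\cong\pi_{-!}\iota_-^*\cL$.
\end{itemize}

\section{Skew-symmetric pairs}\label{sec:pairs}

Let $\fP=\fP_{n,d}$ be the stack of pairs $(V,\gamma)$. The symmetric analogue in rank two was studied in \cite{GO}. Call a bundle \textbf{negative} if all its non-zero subbundles have negative degree. Let $\fP^-\subset\fP$ be the open substack where $\ker\gamma$ is negative. This section proves the following.

\begin{theorem}\label{thm:pairs}
The map $\fP^-\to\fB$ is $c$-connected, and $H^{c+1}(\fB,\fP^-;\FF_2)\ne0$.
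\end{theorem}

\subsection{Stratification by the kernel}
We repeatedly use the \emph{open orbit principle}. If a section of an associated vector bundle lies generically in an open orbit of the structure group, then its deformation complex has torsion cokernel. Hence $\HH^2=0$, and the stack of bundles with such a section is smooth of the expected dimension.

The expected dimension of $\fP$ is $\delta_{n,d}=(n^2+\binom n2)\gb-(n-1)d$. Write $U=\ker\gamma$, $u=\rk U$ and $\ell=\deg U$, so that $u\equiv n\pmod2$. The obstruction space is dual to $H^0(\Lambda^2U)$. A non-zero section of $\Lambda^2U$ spans a subbundle on which its Pfaffian is non-zero, so that subbundle has degree $\ge0$. Hence $\fP^-$ is smooth of the expected dimension, and so is $\fP^\circ=\{u\le1\}$.

Put $x=(n-u)\gb-d$. The Pfaffian of the form induced on $V/U$ has $j=x+\ell\ge0$ zeros. The stratum with given $u$ and $j$ is an affine fibration over $\fB_{u,\ell}\times\fP^\circ_{n-u,d-\ell}$. It is non-empty if $0<u<n$. By Riemann--Roch its dimension is $\delta_{n,d}-\varepsilon$, where
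\begin{equation}\label{eq:eps}
\varepsilon=(u+1)j+(u-1)x+\tbinom u2\gb .
\end{equation}
Set $\kappa=(2n-3)\gb-2d=2x+(2u-3)\gb$, so that $c=2\kappa$ when $k>2\gb$. For $u\ge3$ we have
\begin{equation}\label{eq:eps2}
\varepsilon-\kappa=(u+1)j+(u-3)x+\tbinom{u-2}2\gb .
\end{equation}
On $\fP^-$ we have $x>0$ whenever $u>0$. In particular $\fP^-\subset\fP^\circ$ if $k\le2\gb$.

\subsection{An auxiliary section}
We now add a section of a very positive twist, a device in the spirit of \cite{BGL}. Let $\fO=\fP^\circ$ if $n$ is odd, and $\fO=\{u=0\}\cup\{u=2,\ \ell<0\}$ if $n$ is even. This is a smooth open substack of $\fP$.

Fix a line bundle $M$. Let $\tilde\fB$ be the stack of bundles $V$ with a non-zero map $\sigma\colon V\to M$. Let $\tilde\fO$ be the stack of $(V,\gamma,\sigma)$ with $(V,\gamma)\in\fO$, with $\sigma\ne0$, and with $\sigma|_U\ne0$ if $U\ne0$.

Both are smooth of the expected dimension. For $\tilde\fB$ this is the open orbit principle. For $\tilde\fO$, an element of the dual obstruction space is a pair $\eta\in H^0(\Lambda^2V)$, $w\in H^0(VKM^{-1})$ with $\eta\gamma+w\otimes\sigma=0$. If $U\ne0$, restriction to $U$ gives $w=0$. If $U=0$, then $\gamma\eta\gamma$ is skew of rank at most one, so it vanishes and again $w=0$. Then $\eta\in H^0(\Lambda^2U)=0$.

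\begin{lemma}\label{lem:high}
\begin{enumerate}
\item In any fixed rank, the connectivity of $\fP^\circ_{n,d}\to\fB_{n,d}$ tends to infinity as $d\to-\infty$.
\item The connectivities of $\tilde\fB\to\fB$ and $\tilde\fO\to\fO$ tend to infinity with $\deg M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each source is a smooth open substack of the stack of sections of a family of bundles $W$ over the target $\fY$. Suppose that the non-zero sections of $W^*K$ form a stack of dimension at most $\dim\fY-a$. Since $h^0(W)=\chi(W)+h^0(W^*K)$, the locus $H^1(W)\ne0$ then has codimension at least $a$ in both source and target. Off this locus the sections form a vector bundle. By (T1) it suffices to show that $a$, and the codimension of the excluded sections in this vector bundle, tend to infinity.

(1) A non-zero $\eta\in H^0(\Lambda^2V)$ spans a subbundle of even rank $m$ and degree $l\ge0$. By the open orbit principle, such $(V,\eta)$ form a stack of dimension
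\[
\dim\fB-\bigl(m(n-m)\gb+nl-md\bigr)+(m-1)l-\tbinom m2\gb\le\dim\fB+md .
\]
The excluded sections have $u\ge2$, and their codimension is at least $-d$ by \eqref{eq:eps}.

(2) For $\tilde\fB$ we may take $a=-\chi(VKM^{-1})$, and only $\sigma=0$ is excluded. For $\tilde\fO$ we work over a stratum $(u,j)$. The generic stabilizer of $\gamma$ is transitive on $U\setminus0$, on $V\setminus U$ and on $(V/U)^*\setminus0$. So the non-zero $w\in H^0(VKM^{-1})$ form stacks of dimensions
\[
\delta_{n,d}-\varepsilon+\chi(VKM^{-1})\quad\text{and, if $u>0$,}\quad\delta_{n,d}-(\varepsilon-\ell)-u(\deg M-\gb).
\]
The excluded non-zero $\sigma$ occur only for $u>0$, in codimension $\varepsilon-\ell+u(\deg M-\gb)$. Finally, $\varepsilon-\ell=u(j+x)+\binom u2\gb$ is bounded below.
\end{proof}

Let $D$ be the zero divisor of $\sigma$. Put $V'=\ker\sigma$, $N=V/V'=M(-D)$ and $\gamma'=\gamma|_{V'}$. The stratum $\tilde\fB_i=\{\deg D=i\}$ has codimension $(n-1)i$. It is an affine fibration over $\Sym^iX\times\fB_{n-1,d'}$, where $d'=d+i-\deg M$. On $\tilde\fO$ the pair $(V',\gamma')$ lies in $\fP^\circ_{n-1,d'}$. The extensions $(V,\gamma)$ of given data $(D,V',\gamma')$ are classified by $\HH^1$ of the complex
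\begin{equation}\label{eq:ext}
N^{-1}V'\xrightarrow{\ \gamma'\ }N^{-1}V'^*K,
\end{equation}
and their automorphisms by $\HH^0$.

\subsection{The case of odd $n$}
Here \eqref{eq:ext} is generically an isomorphism. So $\tilde\fO\to\tilde\fB$ is transverse to $\tilde\fB_i$, and the preimage is an affine fibration over $\Sym^iX\times\fP^\circ_{n-1,d'}$. Letting $\deg M\to\infty$, Lemma~\ref{lem:high} and (T2) show that \emph{$\fP^\circ\to\fB$ is a weak equivalence}.

On $\fP^\circ$ we have $j=k+\ell$ and $\varepsilon=2j$. Hence $\fP'=\fP^\circ\cap\fP^-$ has complement of codimension exactly $2k$ in $\fP^\circ$. If $k\le2\gb$, then $\fP'=\fP^-$, and (T1) proves Theorem~\ref{thm:pairs}.

Suppose that $k>2\gb$. Then $c=4k-2\gb$, so $\fP'\to\fB$ is $c$-connected. By \eqref{eq:eps2}, $\fP^-\setminus\fP'$ has codimension exactly $\kappa$. This value is attained for $u=3$ and $j=0$, with $U$ semistable of degree $2\gb-k<0$. Thus $\fP'\to\fP^-$ is $(c-1)$-connected, and so $\fP^-\to\fB$ is $c$-connected. The exact sequence
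\begin{equation}\label{eq:triple}
0=H^c(\fB,\fP')\to H^c(\fP^-,\fP')\to H^{c+1}(\fB,\fP^-),
\end{equation}
with coefficients in $\FF_2$, gives the non-vanishing by (T1).

\subsection{The case of even $n$}
Let $\Pic^a$ be the stack of line bundles of degree $a$. We recall that $\Sym^aX\to\Pic^a$ is $a$-connected (cf.\ \cite{Ma}). Indeed, $\Sym^aX$ is an ample divisor in $\Sym^{a+1}X$, so the Lefschetz theorem applies. For large $a$, it is the complement of the zero section in a bundle of rank $a-\gb$ over $\Pic^a$. For $a<0$ the assertion is vacuous.

Now $L=\ker\gamma'$ is a line bundle. Let $j'$ be the invariant $j$ of $(V',\gamma')$. The form $\gamma$ induces a section $\pi$ of $P=N^{-1}L^{-1}K$, which has degree $k-j'$. We have $\pi\ne0$ exactly when $u=0$. Define
\[
\fQ=\{\pi\ne0\}\cup\{i+j'<k-2\gb\}\subset\tilde\fO .
\]
This is open, since $i+j'$ is the number of zeros of the non-zero section $\sigma\wedge\gamma^{n/2-1}$. If $u=2$, the same number equals $j+t$, where $t$ counts the zeros of $\sigma|_U$ and $j=k-2\gb+\ell$. So when $i+j'<k-2\gb$, every extension classified by \eqref{eq:ext} lies in $\fQ$.

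Consider the stratum of $\fQ$ with given $(i,j')$. The cokernel of its deformation complex is torsion if $\pi\ne0$. If $\pi=0$, it is $P$ modulo torsion, and $\deg P>2g-2$. So $\HH^2=0$. This gives the transversality needed for (T2), both for the strata $\tilde\fB_i$ and for the strata of codimension $2j'$ in $\fP^\circ_{n-1,d'}$.

Up to affine fibrations, the map from this stratum of $\fQ$ to the corresponding stratum of $\Sym^iX\times\fP^\circ_{n-1,d'}$ is
\[
(D,\ V'/L,\ \gamma',\ P,\ \pi)\longmapsto(D,\ V'/L,\ \gamma',\ P).
\]
If $i+j'<k-2\gb$, this is a vector bundle. Otherwise it is the product of an identity map with $\Sym^{k-j'}X\to\Pic^{k-j'}$, and
\[
(k-j')+4j'+2(n-1)i\ge k+3(i+j')\ge k+3\max(0,k-2\gb)=c .
\]
Apply (T2) in $j'$, then Lemma~\ref{lem:high}(1), then (T2) in $i$, then Lemma~\ref{lem:high}(2). For $\deg M$ large, we conclude that $\fQ\to\fB$ is $c$-connected.

Suppose that $k\le2\gb$. Then $\fQ=\tilde\fO$ and $\fO=\fP^-$, which proves the connectivity statement. The map $\fB\to\Pic^k$ given by $V\mapsto\det V^*\otimes K^{n/2}$ has a section, so it is injective on cohomology. On $\fP^-$ it factors through $\Sym^kX$, by the Pfaffian. By Poincar\'e duality, the mod $2$ Betti numbers satisfy
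\[
b_{k+1}(\Sym^kX)=b_{k-1}(\Sym^kX)=b_{k-1}(\Pic^k)=b_{k+1}(\Pic^k)-\tbinom{2g}{k+1}.
\]
So $H^{k+1}(\fB)\to H^{k+1}(\fP^-)$ is not injective, which gives the non-vanishing.

Suppose that $k>2\gb$. The complement of $\fQ$ in $\tilde\fO$ is given by $u=2$ and $j+t\ge k-2\gb$. By the open orbit principle, its part with given $(j,t)$ has codimension $\varepsilon+t=3j+k-\gb+t$. The minimum is $2k-3\gb=\kappa$, attained for $j=0$ and $t=k-2\gb$. Arguing as in \eqref{eq:triple}, we obtain both assertions of the theorem for $\tilde\fO$, and hence for $\fO$.

It remains to pass from $\fO$ to $\fP^-$. By \eqref{eq:eps2}, $\fP^-\setminus\fO$ has codimension greater than $\kappa$. On $\fO\setminus\fP^-$ the rank two bundle $U$ has a line subbundle of degree $\ge0$. So this locus has codimension at least $\varepsilon+\gb-\ell\ge2x+2\gb>\kappa$. Both inclusions of $\fO\cap\fP^-$ are therefore $(c+1)$-connected. This completes the proof of Theorem~\ref{thm:pairs}.\qed

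\section{Unstable Higgs bundles}\label{sec:unstable}

Let $\fM^-$ be the stack of all triples with $(V,\gamma)\in\fP^-$, and let $\fN$ be its semistable part. Subbundles of $\ker\gamma$ are subobjects of $E$, so we have open inclusions
\[
\fM^\irr\subset\fN\subset\fM^- .
\]
Scaling $\beta$ shows that $\fM^-\to\fP^-$ is a weak equivalence.

\begin{lemma}\label{lem:num}
Let $F\ne0$ be an isotropic subobject of degree $e\ge0$ of a point of $\fM^-$. Then $q\ge1$. If $r=1$, then $2v_1>c+2e$. If $r\ge2$, then $v_1+2v_2\ge c+2e$, with equality only if $r=2$ and $d=0$.
\end{lemma}

\begin{proof}
If $q=0$, then $F\subset\ker\gamma$, which is impossible. For $r=1$ we have $s=-1$, $v_2=0$ and $2v_1=4((n-1)\gb+d+e)$.

For $r\ge2$ we use \eqref{eq:key}. The function $r(2n-r-1)$ is non-decreasing on integers $r\le n$. It equals $4n-6$ at $r=2$ and is larger at $r=3$. This settles the case $s\le0$.

Let $s\ge1$. Then $n\ge r\ge s+2$. Also $s\le u$, so $d<(n-s)\gb$. If $k\le2\gb$, then $n\ge5$ is odd and $s=1$, and
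\[
v_1+2v_2-2e\ge(4n-10)\gb>8\gb>c.
\]
If $k>2\gb$, then
\[
v_1+2v_2-2e-c\ge s(2n-s-5)\gb-2(s-2)d .
\]
This is positive for $s\le2$. For $s\ge3$ it is at least $(s^2-9s+4n)\gb\ge(s^2-5s+8)\gb>0$.
\end{proof}

\begin{proposition}\label{prop:unstable}
$H^i(\fM^-,\fN;\cL)=0$ for $i\le c$.
\end{proposition}

\begin{proof}
\emph{Step 1: the strata.} To a graded invariant subsheaf $F\subset E$ attach the additive invariant $\tau(F)=(e,-q,p)$, ordered lexicographically. Let $\tau_{\max}(E)$ be its largest value. If $F$ and $F'$ attain it, then so do $F+F'$ and $F\cap F'$. Hence the maximizer $F$ is unique, and it is a subbundle. Non-zero quotients of $F$ have $\tau>0$, and subsheaves of $E/F$ have $\tau\le0$.

By properness of Quot schemes, $\tau_{\max}$ is upper semicontinuous. On $\fM^-$ it vanishes exactly on $\fN$. For fixed $\tau>0$, the open substack $\fY=\{\tau_{\max}\le\tau\}$ of $\fM^-$ is of finite type, by boundedness of semistable Higgs bundles \cite{Ni}. The locus $\fZ=\{\tau_{\max}=\tau\}$ is closed in $\fY$.

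Let $E\in\fZ$, and let $F_+$ be the part of positive slope of its Harder--Narasimhan filtration. It is an isotropic subobject. The subobjects of maximal degree are the preimages of the degree zero subobjects of $F_+^\perp/F_+$. Minimality of $q$ shows that $F/F_+$ is purely even. Hence $F$ is isotropic.

Subobjects of $F^*$ have degree $\le0$, and those of degree zero lie in $(F/F_+)^*$, which is purely odd. So subsheaves of $F^*$, like those of $E_0$, have $\tau\le0$. This has two consequences for the split object $z$.
\begin{itemize}
\item We have $z\in\fZ$. Indeed $\tau_{\max}(z)=\tau$, and the kernel of $\gamma$ is negative on each of $F$, $E_0$ and $F^*$.
\item We have $\HH^0(\fg_{-1}\oplus\fg_{-2})=0$, since there are no non-zero even morphisms from $F$ to $E_0$ or $F^*$.
\end{itemize}

\emph{Step 2: opposite extensions.} Let $W_z$ be the space of extensions of $z$ with subobject $F^*$. By Section~\ref{sec:iso}, it is an affine bundle of rank $h^1(\fg_{-2})$ over a cone in $\HH^1(\fg_{-1})$ defined by $h^2(\fg_{-2})$ quadrics. The compactly supported cohomology of a cone is its local cohomology at the vertex. So by (T3), $H^i_c(W_z)$ vanishes in degrees below
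\[
h^1(\fg_{-1})-h^2(\fg_{-2})+2h^1(\fg_{-2})=v_1+2v_2+h^2(\fg_{-1})+h^2(\fg_{-2}).
\]
If $r=1$, then $W_z$ is a vector space of dimension at least $v_1$. In both cases Lemma~\ref{lem:num} gives $H^i_c(W_z;\cL)=0$ for $i<c+2e$. Here $\cL$ is constant, because $W_z$ is contractible.

\emph{Step 3: localization.} Write $\fY=[R/\Gamma]$, where $R$ parametrizes triples with a basis of sections of a large twist of $V$, and $\Gamma$ is a general linear group. We treat separately the open and closed parts of $\fZ$ on which $\deg A$ is constant.

The splitting of $z$ defines a one-parameter subgroup of $\Gamma$ with weights $1,0,-1$. Let $\Gamma^\pm$ be its parabolic subgroups, and let $m=\dim\Gamma/\Gamma^+$. Let $R^0$ be the part of its fixed locus with the given ranks and degrees. Then $[R^\pm/\Gamma^\pm]$ are the stacks of extensions, in the two directions, of the split objects in $R^0$ (see \cite[\S1.4]{HLe}). By Step~1, the map $\Gamma\times^{\Gamma^+}R^+\to R$ is proper and injective, and its image is the preimage of $\fZ$. Therefore
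\[
H^i(\fY,\fY\setminus\fZ;\cL)\cong H^{i+2m}_{\Gamma^+}(R^+,\iota_+^!\cL).
\]

The fibre of $\pi_-$ over $z$ is a principal bundle over $W_z$ for the unipotent radical of $\Gamma^-$, which has dimension $m$. By Step~2, $\pi_{-!}\iota_-^*\cL$ is concentrated in degrees $\ge c+2e+2m$. By (T4), so is $\pi_{+*}\iota_+^!\cL$. Hence $H^i(\fY,\fY\setminus\fZ;\cL)=0$ for $i<c+2e$. Since $e\ge1$, and each $e$ gives finitely many strata, the proposition follows.
\end{proof}

\section{Reducible semistable Higgs bundles}\label{sec:red}

In this section the codimension of a locus of $\SO^*(2m)$-Higgs bundles means $\Delta_m$ minus its dimension as a stack.

\begin{proposition}\label{prop:red}
$H^i(\fN,\fM^\irr;\cL)=0$ for $i\le c$.
\end{proposition}

To prove this, first remove the locus $\HH^2(\fg)\ne0$, using (T3) and Lemma~\ref{lem:sing} below. Then remove the remaining reducible points, using (T1) and Lemma~\ref{lem:nonst}. Both lemmas rest on counting Jordan--H\"older filtrations, as is done for quivers in \cite{CB}.

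\subsection{Dimension estimates}

\begin{lemma}\label{lem:dim}
\begin{enumerate}
\item Let $G$ be $\SO^*(2m)$, $\U(a,b)$ or the quaternionic unitary group $\Sp(a,b)$. The stack of semistable $G$-Higgs bundles of total degree zero has dimension at most $\gb\dim G$. For $G=\U^*(m)$ the bound is $\gb\dim G+1$.
\item Let $S$ be a simple graded Higgs bundle of degree zero. The semistable $\SO^*(2m)$-Higgs bundles in which $S$ has Jordan--H\"older multiplicity $a$ have codimension at least $a$. If $S$ is purely even or purely odd, the codimension is at least $2a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a Jordan--H\"older reduction \cite{GGM}, with nilradical $\fn$, Levi algebra $\mathfrak l$ and polystable graded object $z$. Let $\mathfrak z=\mathfrak z^+\oplus\mathfrak z^-$ be the reductive Lie algebra of sections of the adjoint bundle of $z$ that commute with the Higgs field. Then $\mathfrak l$ is the centralizer of a Cartan subalgebra $\mathfrak t$ of $\mathfrak z^+$. The centralizer of $\mathfrak t$ in $\mathfrak z$ is a Cartan subalgebra $\mathfrak t\oplus\mathfrak a$, with $\mathfrak a\subset\mathfrak z^-$.

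The object $z$ reduces to the centralizer $\mathfrak c$ of $\mathfrak a$ in $\mathfrak l$, and $h^2(\mathfrak c)=\dim\mathfrak a$. So these objects lie in countably many families of dimension at most $\gb\dim\mathfrak c+\dim\mathfrak a$. Let $b$ be the dimension of the odd part of the centre of $\mathfrak l$. Counting roots gives $\dim\mathfrak l-\dim\mathfrak c\ge\dim\mathfrak a-b$. Hence the families have dimension at most $\gb\dim\mathfrak l+b$.

The filtered objects over $z$ have dimension at most $v(\fn)+h^2(\fn)$, and $v(\fn)+v(\fn^*)=2\gb\rk\fn$. Apply Lemma~\ref{lem:euler} to the polystable bundle $\fn^*$. It has $h^2(\fn)$ odd trivial summands, so $\rk N'\ge h^2(\fn)$. The total dimension is therefore at most
\[
\gb\dim G+b-\rk N .
\]
For the first three groups $b=0$, since they have compact Cartan subgroups. For $\U^*(m)$, suppose that the Levi subgroup has $l$ complex general linear factors. Then $b\le l+1$. The even and odd parts of the adjoint bundle are the symmetric and exterior squares of a symplectic bundle, so $\rk N\ge\rk\fn^+-\rk\fn^-\ge l$.

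(2) Here $z=\bigoplus(T_i\oplus T_i^*)\oplus E'$, where the $T_i$ are simple and $E'$ has no non-zero isotropic subobject of degree zero. Prescribing $T_i$ lowers the bound in (1) by $(\rk T_i)^2\gb+1\ge2$. It accounts for at most two copies of $S$, and for at most one if $S$ has pure parity.

The summand $E'$ contains at most one copy of $S$, and that copy is non-degenerate, so it does not have pure parity. Prescribing it also lowers the bound, by (1) applied to its orthogonal complement.
\end{proof}

Suppose that $F$ has degree zero and that $(F,E_0)$ varies in a family of dimension $r^2\gb+\Delta_{n_0}-a$ on which the $h^2(\fg_i)$ are constant. By Section~\ref{sec:iso}, the resulting $E$ form a locus of codimension at least
\begin{equation}\label{eq:cod}
v_1+v_2+a-h^2(\fg_1)-h^2(\fg_2).
\end{equation}
Here $h^2(\fg_1)$ is the dimension of the space of odd morphisms $F\to E_0$. It is at most the sum of the multiplicities in $E_0$ of the Jordan--H\"older factors of $F$, taken with reversed parity. So Lemma~\ref{lem:dim}(2) gives the following.
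\begin{itemize}
\item[$(*)$] If $F$ is simple, or has two Jordan--H\"older factors each of pure parity, then the contribution of $E_0$ to $a$ is at least $h^2(\fg_1)$.
\end{itemize}

\subsection{The obstructed locus}

\begin{lemma}\label{lem:sing}
The locus $\HH^2(\fg)\ne0$ in $\fN$ has codimension greater than $c$.
\end{lemma}

\begin{proof}
At such a point the Higgs bundle $E$ has a non-zero odd skew endomorphism $\psi$.

Suppose first that $\psi$ has an eigenvalue $\lambda\ne0$. The generalized eigenspaces for $\pm\lambda$ form an orthogonal summand. The semisimple part of $\psi$ makes it a $\U^*(m)$-Higgs bundle, with $2\le m\le n$, as in \cite[\S3.5]{BGG}. By Lemma~\ref{lem:dim} the codimension is at least $m(4n-3m-1)\gb-1$. This is concave in $m$, and it exceeds $(4n-6)\gb$ at $m=2$ and at $m=n$.

Now suppose that $\psi^j\ne0=\psi^{j+1}$. The image $F$ of $\psi^j$ is an isotropic subobject of degree zero, and $\psi^j$ induces an isomorphism $F^*\to F$. In both of the following cases $r$ is even and $v_2=\binom r2\gb$.

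\emph{Case 1: $j$ is even.} The isomorphism makes $F$ an $\SO^*(r)$-Higgs bundle, so $r=2p$ and $v_1=2rn_0\gb$. By Lemma~\ref{lem:dim}, $F$ contributes at least $\binom{r+1}2\gb$ to $a$. The ranks of the odd parts give $h^2(\fg_2)\le p(p-1)$ and $h^2(\fg_1)\le rn_0$. If $r=2$, then $F$ has zero Higgs field and we use $(*)$ in place of the last bound. For every $r$, \eqref{eq:cod} is at least
\[
(4n_0+3p^2+p)\gb>(4n_0+8p-6)\gb=(4n-6)\gb .
\]

\emph{Case 2: $j$ is odd.} Now $A$ and $B$ are symplectic, so $d_0=d$. The Milnor--Wood inequality for $E_0$ gives $d\le n_0\gb$. The $\Sp(p/2,q/2)$-structures on $F$ form a non-empty open subset of $\HH^2(\fg_2)^*$. By Lemma~\ref{lem:dim}, $F$ therefore contributes at least $\binom r2\gb+h^2(\fg_2)$ to $a$.

Let $r\ge4$. The symplectic structure gives a parity-reversing isomorphism $\fg_{-1}\cong\fg_{-1}^*$. So $t^+=t^-$ for $\fg_{-1}$, and Lemma~\ref{lem:euler} gives $h^2(\fg_1)\le v_1/2$. Hence \eqref{eq:cod} is at least
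\[
\tfrac12v_1+r(r-1)\gb\ge4(n_0\gb-d)+r(r-1)\gb .
\]
This exceeds both $8\gb$ and $2\kappa=4(n_0\gb-d)+(4r-6)\gb$, so it exceeds $c$.

Let $r=2$. Since $q\ge1$, we have $F=B$. By $(*)$ the codimension is at least $v_1+2\gb=(4n-6)\gb+4d$. This exceeds $c$ unless $d=0$.

For $d=0$ we gain one more. The bracket $\fg_1\otimes\fg_1\to\fg_2\cong\mathcal O$ is a perfect pairing. By Serre duality, the cup square on $\HH^1(\fg_1)$ is then a non-degenerate quadratic form. Moreover $h^1(\fg_1)\ge v(\fg_1)=4n_0\gb>0$. So the vanishing of the cup square, which was ignored in \eqref{eq:cod}, is a non-trivial condition.
\end{proof}

\subsection{The remaining reducible points}

\begin{lemma}\label{lem:nonst}
The locus $\fN\setminus\fM^\irr$ has codimension greater than $c/2$. If $k>0$, then $\fM^\irr$ is dense in the stack of all semistable triples.
\end{lemma}

\begin{proof}
Suppose that a semistable $E$ has a non-zero isotropic subobject $F$ of degree zero. We may take $F$ simple. By Schur's lemma $h^2(\fg_2)\le1$. Equality forces $(\det F)^2\cong\mathcal O$, a condition of positive codimension since $F$ can be twisted by line bundles of degree zero. Together with $(*)$ and \eqref{eq:cod}, this gives codimension at least $v_1+v_2$.

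We have $v_1\ge0$ by Lemma~\ref{lem:euler}. If $r=2$ and $d=0$, then $v_1=4n_0\gb>0$. So on $\fN$, Lemma~\ref{lem:num} gives $2(v_1+v_2)>c$.

Suppose that there is no such $F$ but $E$ is reducible. A proper non-zero subobject of degree zero is then non-degenerate and splits off. This happens in codimension at least $\min(\Delta_n-\Delta_m-\Delta_{n-m})=4(n-1)\gb$.

Otherwise $E$ is simple as a graded Higgs bundle. It is then a sum $S\oplus S'$ of two non-isomorphic stable Higgs bundles, exchanged by the grading involution. If they are isotropic, then $(1,-1)$ is an odd skew endomorphism and Lemma~\ref{lem:sing} applies. If not, $E$ is determined by the stable orthogonal Higgs bundle $S$ of rank $n$. This gives codimension at least $\Delta_n-n(n-1)\gb=n^2\gb$. The first assertion follows.

A semistable triple outside $\fN$ has a simple $F\subset\ker\gamma$ of degree zero. Then $v_2=\binom r2\gb$ and $v_1=2r(n_0\gb-d)\ge0$. The sum is positive unless $r=1$ and $d=(n-1)\gb$. In that case the Milnor--Wood inequality for $E_0$ forces $n$ to be odd, so $k=0$. Every component of the stack has dimension at least $\Delta_n$, which proves density.
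\end{proof}

\section{The fundamental group}\label{sec:pi1}

\begin{proposition}\label{prop:pi1}
Let $c\ge1$. There is an open substack $\fU\subset\fM^\irr$ such that $\fU\to\fB$ is $\min(c,2)$-connected.
\end{proposition}

\begin{proof}
If $d=0$, let $\fU$ consist of the triples with $V$ stable, $V\not\cong V^*$, $\beta\ne0$ and $\gamma\ne0$. These are irreducible. The first two conditions remove codimension at least two from $\fB$. Over the remainder the Higgs fields form a vector bundle, in which the last two conditions remove codimension $\binom n2\gb$. Now apply (T1).

Let $d>0$, and let $\fP^\irr\subset\fP^-$ be the locus where $(V,0,\gamma)$ is irreducible. There $V^*$ is negative, so $H^1(\Lambda^2V\otimes K)=0$. The triples over $\fP^\irr$ therefore form a vector bundle $\fU$. It lies in $\fM^\irr$, by openness of stability and scaling of $\beta$. By Theorem~\ref{thm:pairs}, it suffices to show that $\fP^-\setminus\fP^\irr$ has codimension at least two.

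Direct sums of two pairs, of ranks $n_i$ and degrees $d_i\le n_i\gb$, have codimension at least
\[
3n_1n_2\gb-n_2d_1-n_1d_2\ge n_1n_2\gb\ge3.
\]
Since $d\ne0$, the proof of Lemma~\ref{lem:nonst} shows that any other reducible $(V,0,\gamma)$ has a non-zero isotropic subobject $F$ of degree $\ge0$. Choose one with $\tau(F)$ maximal. Then $1\le q\le n-1$.

By maximality, $E_0$ is semistable, the kernel of $\gamma$ on $E_0$ is negative, and subobjects of $F^*$ have degree $\le0$. A non-zero subbundle of degree zero in $\ker(B^*\to A^*K)$ corresponds to a subobject $A\oplus B'\subsetneq F$ with larger $\tau$, which must be zero. So the split pair lies in $\fP^-$, unless $F=B$ is stable of degree zero. In that exceptional case its obstruction space has dimension $h^0(\Lambda^2B^*)\le1$.

Let $\cE^+\to\cE^-K$ be the part of negative weight of the deformation complex of the split pair. Bound the dimension of the stack of filtered pairs by its deformation space at the split pair. This shows that our locus has codimension at least $v(\cE)$, or $v(\cE)-1$ in the exceptional case.

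We apply Lemma~\ref{lem:euler}. The kernel $N$ is a subobject of $\fg_{-1}\oplus\fg_{-2}$, whose slopes are $\le0$. The kernel $N'$ lies in $\Lambda^2$ of the kernel of the split pair. So both have degree $\le0$. Put $w=\max(0,p-q)$. Since $N'\supset\Lambda^2(A\cap\ker\gamma)$,
\[
\rk N+\rk N'=\rk\cE^+-\rk\cE^-+2\rk N'\ge q(n-q)-\tbinom p2+w(w-1).
\]
For $p\le1$, which includes the exceptional case, this is at least $n-1\ge3$. For $p\ge2$ we have
\[
q(n-q)=n-1+(q-1)(n-q-1)\ge n-1+(p-w-1)(p-1),
\]
so it is at least $n-1+\binom{p-w-1}2+\frac12w(w-3)\ge n-2\ge2$.
\end{proof}

\section{Representations of $\pi_1(X)$ in $\SO^*(2n)$}\label{sec:rep}

By non-abelian Hodge theory \cite{GGM}, the irreducible solutions of Hitchin's equations form a principal $\cG/\{\pm1\}$-bundle over $\cM_d^\irr$. Extending $\cG$ to the $\SO^*(2n)$-gauge group gives $\cF_d$. Extending it to the $\GL(n,\C)$-gauge group gives the space of irreducible Higgs structures. Both extensions are homotopy equivalences. Hence $\cF_d$ is weakly equivalent to the homotopy fibre of each of the maps
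\[
\fM^\irr\to\fB\simeq B\cG,\qquad\cM_d^\irr\to B(\cG/\{\pm1\}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:unstable} and~\ref{prop:red}, $H^i(\fP^-,\fM^\irr;\cL)=0$ for $i\le c$. Theorem~\ref{thm:pairs} and the exact sequence of a triple give
\begin{equation}\label{eq:final}
H^i(\fB,\fM^\irr;\cL)=0\quad(i\le c),\qquad H^{c+1}(\fB,\fM^\irr;\FF_2)\ne0 .
\end{equation}
So $\fM^\irr\to\fB$ is not $(c+1)$-connected. We must show that it is $c$-connected. For $c\le0$ this is immediate from \eqref{eq:final}.

Let $c\ge1$. By \eqref{eq:final} the smooth stack $\fM^\irr$ is connected. So $\pi_1(\fU)\to\pi_1(\fM^\irr)$ is onto, where $\fU$ is as in Proposition~\ref{prop:pi1}. It follows that $\pi_1(\fM^\irr)\to\pi_1(\fB)=\Z^{2g}$ is onto, and is an isomorphism if $c\ge2$.

Suppose that the first non-zero relative homotopy group is in degree $i$, with $2\le i\le c$. Both spaces have CW models with finite skeleta. By the Hurewicz theorem for their universal covers, this group is a finitely generated module over the Noetherian ring $\Z[\Z^{2g}]$. It therefore maps onto the quotient of this ring by a maximal ideal, which is a finite field. The corresponding local system has $H^i(\fB,\fM^\irr;\cL)\ne0$, contradicting \eqref{eq:final}.
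\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Density follows from Lemma~\ref{lem:nonst}. Since $k>0$ we have $c\ge1$, and $\cM_d^\irr\to B(\cG/\{\pm1\})$ is $c$-connected by the theorem.

The space $B\cG$ is a component of $\mathrm{Map}(X,B\U(n))$. For $1\le i\le2n-2$, its $i$th homotopy group is therefore the topological $K$-group $K^{-i}(X)$. This is $\Z^{2g}$ for odd $i$ and $\Z^2$ for even $i$. Dividing by $\{\pm1\}$ changes only $\pi_1(\cG)$. It adjoins an element whose double is the class $(n,d)$ of the loop of scalars. The resulting group is $\Z^2\oplus\Z/2$ if $n$ and $d$ are both even, and $\Z^2$ otherwise.
\end{proof}

\end{document}
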